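\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{rmq}{Remark}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{nota}{Notation}[section]
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\pf}{\noindent\textit{Proof:} }
\newcommand{\fin}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1:}}

\title{\bf\large Singular initial data, blow-up rate and optimal regularity for a degenerate parabolic equation of chemotaxis with nonlinear sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation $u_t=x^{2-2/N}u_{xx}+u\,u_x^q$, $0<q<1$, satisfied by the mass distribution of radial solutions of a Patlak-Keller-Segel system. For $q\le 2/N$ we determine exactly which radial measures give rise to a classical solution, and we prove uniqueness with no growth condition at $t=0$. For $q>2/N$ we prove wellposedness under a scale invariant condition which is optimal up to a constant. For the critical power $q=2/N$ we show that every finite time blow-up has the self-similar rate, which answers a question of Montaru, and that the collapsing mass is strictly larger than the critical mass. Finally, solutions are shown to be of class $C^{2+q/(1-q)}$ away from the origin.
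\end{abstract}

\section*{Introduction}

Let $N\ge2$ be an integer, $0<q<1$ and $m>0$. This paper deals with the problem $(PDE_m)$:
\begin{eqnarray}
\label{eq}
u_t=x^{2-\frac2N}\,u_{xx}+u\,{u_x}^q &\qquad t>0,& 0<x\le1,\\
\label{bc}
u(t,0)=0,\quad u(t,1)=m &\qquad t>0,&\\
\label{mono}
u_x(t,x)\ge0 &\qquad t>0,& 0\le x\le 1.
\end{eqnarray}
It governs the radial solutions of the chemotaxis system
$$\rho_t=\Delta\rho-\nabla\cdot(\rho^q\nabla c),\qquad -\Delta c=\rho$$
in the unit ball of $\mathbb R^N$, with no flux of cells and $c=0$ on the boundary. Two facts from \cite{M2} should be kept in mind.
\begin{itemize}
\item Up to constant factors in $u$ and $t$, $u(t,x)$ is the mass of cells in the ball of radius $x^{1/N}$, and $u_x$ is their density. A nondecreasing function $u_0$ thus represents a radial measure with an atom of mass $u_0(0+)$ at the centre.
\item For $q=\frac2N$, $N\ge3$, there is a critical mass $M$. Regular data give global solutions if $m\le M$, and solutions blowing up in finite time if $m>M$.
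\end{itemize}

The local theory of $(PDE_m)$ is due to Montaru \cite[Theorem 2.1]{M1}. He proved existence and uniqueness for continuous data which are differentiable at $0$. He also showed that $\NN[u(t)]=\sup_x u(t,x)/x$ tends to infinity at a finite blow-up time, and that $u$ is of class $C^{2+\alpha}$ away from $x=0$ for all $\alpha<q$. We strengthen each of these statements.
\begin{itemize}
\item \emph{Initial data.} If $q<\frac2N$, the problem is wellposed for every radial measure. If $q=\frac2N$, it is wellposed when $u_0(0+)<M$ and has no classical solution otherwise. If $q>\frac2N$, it is wellposed when $\limsup_{x\to0}x^{\frac2{Nq}-1}u_0(x)$ is small and has no classical solution when this number is large. In this last case we do not identify a sharp constant.
\item \emph{Blow-up.} A scale invariant quantity replaces $\NN$ in the blow-up alternative. For $q=\frac2N$, the density of every solution blowing up at a finite time $T$ is exactly of order $(T-t)^{-N/2}$. Whether faster (type II) blow-up can occur is the second open problem listed in \cite{M2}. Moreover, the mass that collapses is strictly larger than $M$.
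\item \emph{Regularity.} The exponents $\alpha<q$ are replaced by $\frac q{1-q}$. This is best possible at least for $q<\frac4{N+2}$, a range which contains the subcritical and critical powers.
\end{itemize}

The closest results known to us concern the linear sensitivity $q=1$. In the plane, and without symmetry, solutions exist for measures whose atoms are smaller than $8\pi$ \cite{SS,BZ1}, and Bedrossian and Masmoudi \cite{BM} proved existence and uniqueness of mild solutions. For $N\ge3$, the role of the scale invariant radial concentration is studied in \cite{BKP,BZ2}. Our blow-up theorem contrasts with the planar critical case, where the solutions of Herrero and Vel\'azquez \cite{HV} are of type II and concentrate exactly the critical mass. Global existence for $q<\frac2N$, with regular data and regular sensitivities, goes back to \cite{HW}.

Two difficulties have to be overcome.
\begin{itemize}
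\item The comparison principle of \cite{M1} needs $\|u_x(t)\|_\infty^q$ to be integrable at $t=0$. For data with a scale invariant singularity, this function is of order $1/t$.
\item The density may vanish on an interval. There the linearized equation has an infinite drift, so that neither a contraction argument nor the usual zero number theorems apply directly.
\end{itemize}

The paper is organized as follows.
\tableofcontents

\section{Notation and strategy}

\begin{nota}
We set
$$\beta=\frac2N,\qquad \sigma=1-\frac\beta q,\qquad \gamma=\frac q{1-q},\qquad a(x)=x^{2-\beta},\qquad \PP u=u_t-a\,u_{xx}-u\,u_x^q .$$
Note that $\sigma<1$, that $\sigma$ has the sign of $q-\frac2N$, and that $q(1+\gamma)=\gamma$. For $R\in(0,1)$ we write
$$\NN[f]=\sup_{0<x\le1}\frac{f(x)}x,\qquad \KK_R[f]=\sup_{0<x\le R}\frac{f(x)}{x^\sigma},\qquad \ell(f)=\limsup_{x\to0}\frac{f(x)}{x^\sigma}.$$
\end{nota}

Equation (\ref{eq}) and the number $\ell$ are invariant under $u\mapsto\lambda^{-\sigma}u(\lambda^\beta t,\lambda x)$.

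\begin{Def}
$X_m$ is the set of nondecreasing right-continuous functions $u_0:(0,1]\to[0,m]$ with $u_0(1)=m$. $Y_m$ is the subset of those which extend continuously to $[0,1]$ with $u_0(0)=0$ and are differentiable at $0$.
\end{Def}

For $u_0\in X_m$ we have $\ell(u_0)=0$ if $q<\frac2N$, and $\ell(u_0)=u_0(0+)$ if $q=\frac2N$. For every $q$, $\ell$ vanishes on $Y_m$.

\begin{Def}\label{defsol}
Let $u_0\in X_m$. By a classical solution on $(0,T)$ with initial condition $u_0$ we mean a function
$$u\in C^1((0,T)\times[0,1])\cap C^{1,2}((0,T)\times(0,1])$$
which satisfies (\ref{eq}), (\ref{bc}), (\ref{mono}), and $u(t)\to u_0$ in $L^1(0,1)$ as $t\to0$.
\end{Def}

Nothing is assumed on the size of $u_x$ near $t=0$. Besides the linear parabolic $L^p$ and Schauder estimates \cite{LSU}, we rely on two results of Montaru.

\medskip\noindent\textbf{Theorem A} (\cite[Theorems 2.1 and 3.1]{M1}). \emph{Let $u_0\in Y_m$. Among the classical solutions which are continuous up to $t=0$, there is a unique maximal one. For this solution, $\sqrt t\,\|u_x(t)\|_\infty$ is bounded near $t=0$, $u_x(t,0)>0$ for $t>0$, and $\NN[u(t)]\to\infty$ as $t\to T_{max}$ if $T_{max}<\infty$. The function $w(t,y)=|y|^{-N}u(N^2t,|y|^N)$ is, for $t>0$, a classical solution of}
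\begin{equation}\label{eqw}
w_t=\Delta w+N^2w\Big(w+\frac{y\cdot\nabla w}N\Big)^q
\end{equation}
\emph{in the closed unit ball of $\mathbb R^{N+2}$, and $w+\frac1N\,y\cdot\nabla w=u_x(N^2t,|y|^N)$.}

\medskip
Theorem A applies to any classical solution restarted at a positive time. In particular, existence and uniqueness only have to be proved for small times.

\medskip\noindent\textbf{Theorem B} (\cite[Section 2]{M2}). \emph{There is a unique nondecreasing $U\in C^1([0,\infty))\cap C^2((0,\infty))$ with $x^{2-q}U''+U\,U'^q=0$, $U(0)=0$ and $U'(0)=1$. For some $A<\infty$, $U'>0$ on $[0,A)$ and $U$ is constant on $[A,\infty)$.}

\medskip
For $q=\frac2N$, the critical mass is $M=U(A)$ and the functions $U(\alpha x)$, $\alpha>0$, are steady states. Since $U$ is concave,
\begin{equation}\label{U}
0\le U'\le1,\qquad U(x)\ge M\min\Big(1,\frac xA\Big),\qquad U\,U'^q\ge\frac MA\,xU'.
\end{equation}

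Our strategy is the following.

\step{First step} expanding barriers give a smoothing estimate which only involves $\KK_R[u_0]$, and hence existence. Shrinking barriers which vanish near the origin give a local blow-up criterion, and hence nonexistence. Rescaled steady states were used as barriers by Bedrossian and Kim \cite{BK} for porous medium diffusion.

\step{Second step} for $q\ne\frac2N$, two solutions with the same data are so close near $t=0$ that a Gronwall argument applies. For $q=\frac2N$ we use, as in \cite{BM}, that a solution looks like a spreading self-similar solution near an atom. In place of the spectral analysis of \cite{BM}, we build a supersolution of the linearized equation which is unbounded near $(t,x)=(0,0)$. It decreases in $x$ wherever the drift may be singular, so that the drift has a favourable sign.

\step{Third step} the blow-up rate comes from intersection comparison with backward self-similar solutions, a classical method for the nonlinear heat equation (see \cite{SGKM}). These solutions were found in \cite{M2}, and earlier in \cite{BL} for porous medium diffusion. The point is that, for a given lifetime, they are arbitrarily concentrated when their mass is close to $M$, so that they cross a given solution only once.

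\step{Last step} regularity follows from an estimate of $u_t/u_x^q$ by Bernstein's method and from a rescaling argument.

\section{Main results: wellposedness, blow-up and regularity for problem $(PDE_m)$}

\begin{thm}\label{T1}
Let $N\ge2$ and $q\in(0,1)$. There exist $0<\ell_0\le\ell_1\le\infty$, depending only on $N$ and $q$, with
$$\ell_0=\ell_1=\infty\ \mbox{ if } q<\tfrac2N,\qquad \ell_0=\ell_1=M\ \mbox{ if } q=\tfrac2N,\qquad \ell_1<\infty\ \mbox{ if } q>\tfrac2N,$$
such that the following holds for all $m>0$ and $u_0\in X_m$.
\begin{itemize}
\item[i)] If $\ell(u_0)<\ell_0$, there is a unique maximal classical solution $u$ with initial condition $u_0$. We denote its existence time by $T_{max}(u_0)$.
\item[ii)] If $\ell(u_0)\ge\ell_1$, there is no classical solution with initial condition $u_0$ on any interval $(0,T)$.
\item[iii)] Let $R\in(0,1)$ and $0<\mu<\ell_0$. There exist $\tau,C>0$, depending only on $N,q,m,R,\mu$, such that $\KK_R[u_0]\le\mu$ implies $T_{max}>\tau$ and
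\begin{equation}\label{smooth}
\|u_x(t)\|_\infty\le C\,t^{-\min(\frac N2,\frac1q)}\qquad\mbox{for }0<t\le\tau .
\end{equation}
\item[iv)] Let $\ell(u_0)<\ell_0$ and let $u_{0,k}\in X_m$ converge to $u_0$ in $L^1(0,1)$. If $q>\frac2N$, assume also that $\sup_k\KK_R[u_{0,k}]<\ell_0$ for some $R$. Then the corresponding solutions exist on $(0,T]$ for large $k$ and converge to $u$ in $C^1([t_0,T]\times[0,1])$, whenever $0<t_0<T<T_{max}(u_0)$.
\item[v)] Blow-up alternative: either $T_{max}=\infty$, or $q\ge\frac2N$ and
$$\liminf_{t\to T_{max}}\KK_R[u(t)]\ge\ell_0\qquad\mbox{for every }R\in(0,1).$$
\end{itemize}
\end{thm}

For the critical power, the blow-up alternative takes a sharp quantitative form. No assumption is made on the size of the mass or on the monotonicity of the density.

\begin{thm}\label{T2}
Let $N\ge3$, $q=\frac2N$, and let $u$ be a maximal classical solution with $T=T_{max}<\infty$. There exist $C>1$ and $M'>M$, depending on $u$, such that for $t$ close to $T$:
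\begin{itemize}
\item[i)] $C^{-1}(T-t)^{-N/2}\le u_x(t,0)\le\NN[u(t)]\le\|u_x(t)\|_\infty\le C(T-t)^{-N/2}$.
\item[ii)] $u\big(t,C(T-t)^{N/2}\big)\ge M'$.
\end{itemize}
Moreover, as $t\to T$, $u(t)$ converges in $L^1(0,1)$ to some $u_T\in X_m$ with $u_T(0+)>M$.
\end{thm}

Since $\gamma$ may exceed $1$, we specify the meaning of $u\in C^{1+\frac\gamma2,2+\gamma}$. Whenever $e=2+\gamma-2j-k>0$, the derivative $\partial_t^j\partial_x^ku$ exists and is H\"older continuous, with exponent $\min(1,e)$ in $x$ and $\min(1,\frac e2)$ in $t$.

\begin{thm}\label{T3}
Let $N\ge2$, $q\in(0,1)$, let $u$ be a classical solution on $(0,T)$ and let $Q=[t_0,t_1]\times[x_0,1]\subset(0,T)\times(0,1]$.
\begin{itemize}
\item[i)] There exists $C>0$ such that $|u_t|+|u_{xx}|\le C\,u_x^q$ on $Q$.
\item[ii)] $u\in C^{1+\frac\gamma2,2+\gamma}(Q)$, where $\gamma=\frac q{1-q}$.
\item[iii)] If $q<\frac4{N+2}$, then for some $m$ there is a stationary solution for which ii) fails with any larger exponent.
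\end{itemize}
\end{thm}

\section{Additional results}

\subsection{A local blow-up criterion}

\begin{propo}\label{P1}
Let $q\ge\frac2N$, let $u$ be a classical solution on $(0,T)$ and let $(t_0,x_0)\in(0,T)\times(0,1]$.
\begin{itemize}
\item[i)] There exists $\ell_2=\ell_2(N,q)$ such that $u(t_0,x_0)\ge\ell_2\,x_0^\sigma$ implies $T-t_0\le x_0^\beta/\beta$.
\item[ii)] If $q=\frac2N$ and $u(t_0,x_0)\ge\mu>M$, then $T-t_0\le C(N,\mu)\,x_0^q$.
\end{itemize}
\end{propo}

\subsection{The spreading of an atom}

\begin{propo}\label{P2}
Let $q=\frac2N$, let $u$ be a classical solution and assume that $\ell:=u_0(0+)<M$. Then
$$\tilde u(t,\xi):=u(t,t^{1/q}\xi)\underset{t\to0}{\longrightarrow}\Phi(\xi)\qquad\mbox{in }C^1_{loc}([0,\infty)),$$
where $\Phi$ depends only on $N$ and $\ell$. The profile $\Phi$ is nondecreasing and concave, $\Phi(0)=0$, $\Phi(\xi)=\ell$ for large $\xi$, and
\begin{equation}\label{Phi}
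\xi^{2-q}\Phi''+\Phi\,\Phi'^q+\tfrac1q\,\xi\Phi'=0\qquad\mbox{for }\xi>0.
\end{equation}
\end{propo}

\section{Proofs}

\subsection{Comparison principles}

The first lemma is a quantitative form of \cite[Lemma 4.1]{M1}, with the same proof.

\begin{lem}\label{comp}
Let $r>0$ and $g\ge0$ be continuous functions on $(t_0,t_1]$, with $g$ integrable, and let $\delta\ge0$. Let $u_1,u_2$ be continuous and nondecreasing in $x$ on $\Omega=\{t_0<t\le t_1,\ 0\le x\le r(t)\}$. Assume that:
\begin{itemize}
\item on the set where $0<x<r(t)$ and $u_1>u_2$, both functions are $C^1$, are piecewise $C^2$ in $x$, and satisfy $\PP u_1\le0\le\PP u_2$ and $\min((u_1)_x,(u_2)_x)^q\le g(t)$;
\item $u_1-u_2\le\delta$ for $x=0$ and $x=r(t)$, and $\limsup_{t\to t_0}\sup_x(u_1-u_2)(t,x)\le\delta$.
\end{itemize}
Then $u_1-u_2\le\delta\exp\int_{t_0}^tg$ on $\Omega$.
\end{lem}

\pf Let $\epsilon>0$ and $z=(u_1-u_2)\exp(-\int_{t_0}^t(g+\epsilon))$. If $\sup z>\delta$, this supremum is attained at a point with $t>t_0$ and $0<x<r(t)$. There $(u_1)_x=(u_2)_x$, $z_t\ge0$, and the one-sided values of $z_{xx}$ are nonpositive. Hence $0\le z_t\le((u_1)_x^q-g-\epsilon)z<0$, which is absurd. We then let $\epsilon\to0$.\fin

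We say that a function $f$ \emph{crosses downwards} if $f(x)>0>f(y)$ for some $x<y$. The next lemma is a special case of Sturm's principle. Its proof does not need the drift to be bounded.

\begin{lem}\label{sturm}
Let $u_1,u_2\in C^1([0,T]\times[0,1])\cap C^{1,2}((0,T]\times(0,1))$ be nondecreasing in $x$ and solve (\ref{eq}). Assume that $u_1=u_2$ for $x=0$ and $u_1\ge u_2$ for $x=1$. If $(u_1-u_2)(0)$ does not cross downwards, then neither does $(u_1-u_2)(T)$.
\end{lem}

\pf Let $k>\sup(u_1)_x^q$ and $z=e^{-kt}(u_1-u_2)$. By the previous computation, on any subrectangle, a positive maximum or a negative minimum of $z$ is attained on the parabolic boundary. The function
$$d(t)=\max_{0\le x\le y\le1}\min\big(z(t,x),-z(t,y)\big)$$
is continuous and $d(0)=0$. Suppose that $\delta=d(T)>0$, and let $t_2$ be the first time at which $d=\delta$. There are $x<\zeta<y$ with $z(t_2,x)\ge\delta$, $z(t_2,\zeta)=0$ and $z(t_2,y)\le-\delta$. Choose $t_1<t_2$ such that $|z(t,\zeta)|<\delta$ on $[t_1,t_2]$. The rectangles $[t_1,t_2]\times[0,\zeta]$ and $[t_1,t_2]\times[\zeta,1]$ then give $\max_{[0,\zeta]}z(t_1)\ge\delta$ and $\min_{[\zeta,1]}z(t_1)\le-\delta$. So $d(t_1)\ge\delta$, contrary to the choice of $t_2$.\fin

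\subsection{Preliminary estimates}

In this subsection, $u$ is any classical solution with initial condition $u_0\in X_m$.

\begin{lem}\label{mass}
Let $1<\Lambda\le2$. There exists $C=C(N,q,m,\Lambda)$ such that for $0<x\le1/\Lambda$,
$$u(t,x)\le u_0(\Lambda x)+Ct\,x^{-\max(\beta,q)},\qquad u(t,\Lambda x)\ge u_0(x)-Ct\,x^{-\max(\beta,q)}.$$
\end{lem}

\pf Let $\varphi\in C_c^\infty(0,1)$ with $\varphi\ge0$ and $\int\varphi=1$. By Jensen's inequality, $\int u_x^q\varphi\le(m\|\varphi\|_\infty)^q$. Hence
\begin{equation}\label{weak}
\Big|\frac d{dt}\int u(t)\varphi\Big|\le m\|(a\varphi)''\|_{L^1}+m^{1+q}\|\varphi\|_\infty^q .
\end{equation}
Take $\varphi=x^{-1}\varphi_0(\cdot/x)$, with $\varphi_0$ supported in $(1,\Lambda)$. The right-hand side is then $C(x^{-\beta}+x^{-q})$ at most, and $f(x)\le\int f\varphi\le f(\Lambda x)$ for every nondecreasing $f$.\fin

\begin{lem}\label{grad}
Let $0<x\le1$ and $0<h<t$ with $h\le x^\beta$. If $u\le\omega$ on $[t-h,t]\times[0,\min(2x,1)]$, then
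$$u_x(t,x)\le C(N,q)\;\omega\,h^{-\frac12}x^{\frac\beta2-1}\big(1+(\omega x^{-\sigma})^\gamma\big).$$
\end{lem}

\pf Let $r=\frac12h^{1/2}x^{1-\beta/2}\le\frac x2$. Set $v(s,y)=u(t+hs,x+ry)$ for $-1\le s\le0$ and $-1\le y\le y_1=\min(1,\frac{1-x}r)$. Then $0\le v\le\omega$, $v(s,y_1)=m$ if $y_1<1$, and
$$v_s=4\Big(1+\frac{ry}x\Big)^{2-\beta}v_{yy}+F,\qquad 0\le F\le Bv_y^q\le v_y+B^{1+\gamma},\qquad B=\omega hr^{-q}.$$
Thus $F=\vartheta v_y+\vartheta B^{1+\gamma}$ for some function $0\le\vartheta\le1$. The diffusion coefficient lies in $[1,9]$ and is uniformly Lipschitz. The interior-boundary $L^p$ estimates and Sobolev's embedding give $v_y(0,0)\le C(\omega+B^{1+\gamma})$. Finally $hr^{-q}\le2x^{-\sigma q}$, so that $B^{1+\gamma}\le C\omega(\omega x^{-\sigma})^\gamma$.\fin

\begin{lem}\label{compact}
Let $(u^k)$ be classical solutions of $(PDE_m)$ on $(0,T)$ such that $\sup_k\|u^k_x(t)\|_\infty$ is locally bounded on $(0,T)$. Then a subsequence converges in $C^1_{loc}((0,T)\times[0,1])$ and in $C^{1,2}_{loc}((0,T)\times(0,1])$ to a solution of (\ref{eq})--(\ref{mono}). The analogous statement holds on $(0,\infty)\times[0,\infty)$ for rescaled solutions whose domains exhaust this set.
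\end{lem}

\pf The functions $w^k$ of Theorem A and the nonlinear terms in (\ref{eqw}) are locally bounded. By the $L^p$ estimates, $w^k$ and $\nabla w^k$ are locally bounded in a H\"older space, and hence so are the nonlinear terms. By Schauder estimates, $(w^k)$ is relatively compact in $C^{1,2}_{loc}$, up to the boundary in the first case. It remains to return to $u^k$.\fin

\subsection{Smoothing effect and local existence}

If $q\le\beta$, $\ell_0$ is given in Theorem \ref{T1} and we set $\mu_0=\ell_0$. If $q>\beta$, we fix $\mu_0>0$ such that $(2\mu_0\sigma)^q\le\sigma(1-\sigma)$ and $(4\mu_0)^q\le\beta/4$.

\begin{lem}\label{apriori}
Let $u_0\in Y_m$ with $\KK_R[u_0]\le\mu$, where $0<\mu<\mu_0$, and let $u$ be given by Theorem A. Then the conclusion of Theorem \ref{T1} iii) holds. If $q>\beta$, one can take $C=C_0\mu$ with $C_0=C_0(N,q)$.
\end{lem}

\pf We take $t<\min(\tau,T_{max})$, where $\tau=\tau(N,q,m,R,\mu)$ will be decreased finitely many times. By Theorem A, Lemma \ref{comp} can be used from $t_0=0$ with $g=\|u_x\|_\infty^q$. When $r(t)\to0$ as $t\to0$ and the supersolution is nonnegative, the initial condition of that lemma holds with $\delta=0$, because $u(t,r(t))\to0$.

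\step{First step} we bound $\NN[u(t)]$. Let $\lambda(t)=(\beta^2t/4)^{1/\beta}$, $\xi=x/\lambda$ and $\phi(\xi)=\xi-\frac12\xi^{1+\beta}$. On $[0,1]$ we have $0\le\phi'\le1$ and $-\xi^{2-\beta}\phi''\ge\frac\beta2\xi$, and $\phi(1)=\frac12$. Also $\lambda^{\beta-1}\lambda'=\frac\beta4$. Hence, for a positive nondecreasing function $k(t)$,
\begin{equation}\label{barrier}
\PP\big(k\,\phi(x/\lambda)\big)\ge k\lambda^{-\beta}\xi\Big(\frac\beta4-(k\lambda^{-\sigma})^q\Big)\qquad\mbox{for }0<x<\lambda(t).
\end{equation}
\begin{itemize}
\item Let $q<\beta$ and $k=2m$. Since $\sigma<0$, the right-hand side of (\ref{barrier}) is nonnegative if $\tau$ is small. Lemma \ref{comp} with $r=\lambda$ gives $u\le2mx/\lambda$ for $x\le\lambda$. The same bound is obvious for $x\ge\lambda$.

\item Let $q=\beta$. Choose $\theta<1$ with $\theta M>\mu$, and let $\lambda_1^q=q(1-\theta^q)Mt/A$. By (\ref{U}), with $\xi=x/\lambda_1$,
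$$\PP\big(\theta U(x/\lambda_1)\big)=\theta(1-\theta^q)\lambda_1^{-q}\Big(UU'^q-\frac MA\xi U'\Big)\ge0 .$$
If $\tau$ is small, then $A\lambda_1\le R/2$ and, by Lemma \ref{mass}, $u(t,R/2)\le\theta M$. Lemma \ref{comp} with $r=A\lambda_1$ gives $\NN[u(t)]\le\max(1,m/A)/\lambda_1$.

\item Let $q>\beta$. We have $\PP(2\mu x^\sigma)=2\mu x^{\sigma-\beta}\big(\sigma(1-\sigma)-(2\mu\sigma)^q\big)\ge0$. If $\tau$ is small, Lemma \ref{mass} gives $u(t,R/2)\le\mu R^\sigma+Ct\le2\mu(R/2)^\sigma$. By comparison,
\begin{equation}\label{outer}
u(t,x)\le2\mu x^\sigma\qquad\mbox{for }x\le R/2.
\end{equation}
We may assume that $\lambda\le R/2$. Then (\ref{barrier}) with $k=4\mu\lambda^\sigma$ gives $u\le4\mu\lambda^{\sigma-1}x$ for $x\le\lambda$. This bound extends to $x\le R/2$ by (\ref{outer}), and to $x\le1$ if $\tau$ is small. Note that $\lambda^{\sigma-1}=(\beta^2t/4)^{-1/q}$.
\end{itemize}
Thus $\NN[u(t)]\le Ct^{-1/\beta}$ if $q\le\beta$, and $\NN[u(t)]\le C(N,q)\mu\,t^{-1/q}$ if $q>\beta$. By Theorem A, $T_{max}>\tau$.

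\step{Second step} we apply Lemma \ref{grad} with $h=\min(x^\beta,t/2)$. If $x^\beta\le t/2$, we take $\omega=2x\sup_{[t/2,t]}\NN[u]$. Then $\omega x^{-\sigma}$ is bounded (by $C(N,q)$ if $q>\beta$), and $u_x\le C\omega/x$, as required.

Now let $x^\beta\ge t/2$. If $q\le\beta$, the choice $\omega=m$ gives $u_x\le Ct^{-1/2}x^{\beta/2-1}\le Ct^{-1/\beta}$. If $q>\beta$ and $x\le R/4$, then (\ref{outer}) gives
$$u_x\le C(N,q)\,\mu\,t^{-\frac12}x^{\beta(\frac12-\frac1q)}\le C(N,q)\,\mu\,t^{-\frac1q}.$$
If $q>\beta$ and $x\ge R/4$, then $u_x\le C(N,q,m,R)\,t^{-1/2}\le\mu t^{-1/q}$ for $\tau$ small.\fin

For $q>\beta$ we now fix $\ell_0\in(0,\mu_0]$ such that
\begin{equation}\label{l0}
(C_0\ell_0)^q\le\frac\nu2,\qquad\mbox{where }\nu=\frac{\sigma(1-q)}2 .
\end{equation}

\begin{lem}\label{exist}
Let $u_0\in X_m$ with $\KK_R[u_0]\le\mu$, where $0<\mu<\ell_0$. There is a classical solution with initial condition $u_0$ which is defined beyond $\tau$ and satisfies (\ref{smooth}), with the constants of Lemma \ref{apriori}.
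\end{lem}

\pf Let $f_k=0$ on $(-\infty,\frac1k]$, $f_k=u_0$ on $(\frac1k,1-\frac1k)$ and $f_k=m$ elsewhere. The functions $u_{0,k}(x)=k\int_{x-1/k}^xf_k$ belong to $Y_m$, converge to $u_0$ in $L^1$, and lie below $u_0$ on $(0,R]$ for large $k$. By Lemmas \ref{apriori} and \ref{compact}, a subsequence of the corresponding solutions converges on $(0,\tau)$ to a solution $u$ of (\ref{eq})--(\ref{mono}) satisfying (\ref{smooth}). The bound (\ref{weak}) is uniform in $k$, so $u(t)\to u_0$ in the sense of distributions as $t\to0$. Since $X_m$ is compact in $L^1(0,1)$, this convergence holds in $L^1$. By Theorem A, $u$ extends beyond $\tau$.\fin

\begin{rmq}\label{every}
If $q\le\beta$ and $\ell(u_0)<\ell_0$, then \emph{every} classical solution $v$ with initial condition $u_0$ satisfies $\|v_x(t)\|_\infty\le Ct^{-1/\beta}$ for small $t$. Indeed, by Lemma \ref{mass} there are $R$ and $\mu<\ell_0$ with $\KK_R[v(t_0)]\le\mu$ for all small $t_0$. We apply Lemma \ref{apriori} to $v(t_0+\cdot)$ and let $t_0\to0$.
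\end{rmq}

\subsection{Proof of Proposition \ref{P1} and nonexistence}

\noindent\underline{\textit{Proof of Proposition \ref{P1}:}} Let $S$ be continuous and nondecreasing, with $S=0$ on $[0,\xi_0]$ and $0<S\le u(t_0,x_0)$ on $(\xi_0,\infty)$, where $\xi_0>0$. Let $\kappa>0$ and $\lambda^\beta=(x_0/\xi_0)^\beta-\beta\kappa(t-t_0)$. Assume that on $(\xi_0,\infty)$, $S$ is $C^1$ and piecewise $C^2$, with
\begin{equation}\label{sub}
\kappa\,\xi S'\le\xi^{2-\beta}S''+\lambda^{\beta-q}\,S\,S'^q .
\end{equation}
Then $\PP(S(x/\lambda))\le0$ where $S>0$, and Lemma \ref{comp} gives $u(t,x)\ge S(x/\lambda(t))$ as long as $\lambda>0$. In particular $u(t,2\xi_0\lambda)\ge S(2\xi_0)>0$ when $\lambda$ is small. Since $u$ is continuous and $u(t,0)=0$, $\lambda$ cannot vanish before $T$. Hence $T-t_0\le(x_0/\xi_0)^\beta/(\beta\kappa)$, and it remains to construct $S$.

i) Let $S_0\in C^2$ satisfy $S_0=0$ on $[0,1]$, $S_0'>0$ on $(1,2)$ and $S_0=1$ on $[2,\infty)$, with $S_0=(\xi-1)^3$ just to the right of $1$ and $S_0=1-(2-\xi)^{2+\gamma}$ just to the left of $2$. The quotient $(\xi S_0'-\xi^{2-\beta}S_0'')/(S_0S_0'^q)$ is negative near $1$, and it is bounded near $2$ because $q(1+\gamma)=\gamma$. So it is at most $\ell_2^q$ on $(1,2)$, for some $\ell_2>0$. As $\lambda^{\beta-q}\ge x_0^{-\sigma q}$, (\ref{sub}) holds for $S=\ell_2x_0^\sigma S_0$ and $\kappa=\xi_0=1$.

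ii) Let $\theta=\mu/M>1$ and choose $\eta\in(0,1)$ with $\epsilon:=(1-\eta)\theta^q-1>0$. Since $\xi U'/U\to1$ as $\xi\to0$, there are $\xi_1\in(0,A)$ and $j$ such that
$$1<j<k:=\frac{\xi_1U'(\xi_1)}{(1-\eta)U(\xi_1)} .$$
For $\xi\ge\xi_1$ we set $S=\theta(U-\eta U(\xi_1))$. Then $(1-\eta)\theta U\le S\le\mu$, and by (\ref{U}),
$$\xi^{2-q}S''+SS'^q\ge\epsilon\theta\,UU'^q\ge\epsilon\frac MA\,\xi S'.$$
For $\xi\le\xi_1$ we set $S=S(\xi_1)\big[1+\frac kj\big((\xi/\xi_1)^j-1\big)\big]_+$. Then $S$ is $C^1$ at $\xi_1$. Since $k>j$, it vanishes exactly on some interval $[0,\xi_0]$ with $\xi_0>0$. On $(\xi_0,\xi_1)$ we have $\xi^{2-q}S''\ge(j-1)\xi_1^{-q}\,\xi S'$. So (\ref{sub}) holds for some $\kappa=\kappa(N,\mu)>0$.\fin

\noindent\underline{\textit{Proof of Theorem \ref{T1} ii):}} There is nothing to prove if $q<\beta$. Suppose that $u$ is a classical solution on $(0,T)$.

If $q>\beta$, we set $\ell_1=\max(\ell_0,2\ell_2)$. Since $\ell(u_0)>\ell_2$ and $u_0$ is monotone, there are arbitrarily small continuity points $x_0$ of $u_0$ with $u_0(x_0)>\ell_2x_0^\sigma$. At such a point, $u(t_0,x_0)>\ell_2x_0^\sigma$ for all small $t_0$. Proposition \ref{P1} i) gives $T\le x_0^\beta/\beta$, whence $T=0$.

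If $q=\beta$ and $u_0(0+)\ge M$, Lemma \ref{mass} gives, for every $\alpha>0$,
$$U(\alpha x)-u(t,x)\le\min(\alpha x,Ctx^{-q}).$$
The right-hand side tends to $0$ uniformly as $t\to0$. By Lemma \ref{comp}, $u(t,x)\ge U(\alpha x)$. So $u_x(t,0)\ge\alpha$ for all $\alpha$, which is absurd.\fin

\subsection{Uniqueness for $q\neq\frac2N$}\label{noncrit}

\begin{lem}\label{diff}
Let $u,v$ be classical solutions with the same initial condition and let $x_1\in[0,1)$. Assume that for $0<s\le t$ we have $u(s,x_1),v(s,x_1)\le\delta$ and $u_x^q,v_x^q\le g(s)$ on $[x_1,1]$, with $g$ continuous and integrable. Then
$$\|u(t)-v(t)\|_\infty\le\delta+m\int_0^tg .$$
\end{lem}

\pf On $[0,x_1]$ this follows from monotonicity. On $(x_1,1)$, for $\epsilon>0$, the function $Z=(u-v-\delta-\epsilon-m\int_0^sg)_+^3$ satisfies $Z_s\le aZ_{xx}$ and vanishes near both endpoints. Hence
$$\frac d{ds}\int_{x_1}^1x^{\beta-1}Z\,dx\le\int_{x_1}^1xZ_{xx}\,dx=0 .$$
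By dominated convergence, $\int x^{\beta-1}Z\to0$ as $s\to0$. So $Z=0$. We let $\epsilon\to0$ and exchange $u$ and $v$.\fin

Assume that $\ell(u_0)<\ell_0$. Let $u$ be a solution given by Lemma \ref{exist}, and let $v$ be any classical solution with the same initial condition.

If $q<\beta$, then by Remark \ref{every}, Lemma \ref{diff} applies with $x_1=\delta=0$ and $g=Cs^{-q/\beta}$. So $\|u(t)-v(t)\|_\infty\to0$ as $t\to0$, and Lemma \ref{comp} gives $u=v$.

If $q>\beta$, let $t$ be small and $x_1=t^{(1-q)/2}$, so that $t\le x_1^2\le x_1^\beta$. For $s\le t$, Lemma \ref{mass} shows that $u(s,x_1)$ and $v(s,x_1)$ are at most $C(x_1^\sigma+t/x_1)\le Cx_1^\sigma$. Lemma \ref{grad} with $h=s/2$ and $\omega=m$ gives $u_x,v_x\le Cs^{-1/2}x_1^{-1-\gamma}$ on $[x_1,1]$. We can therefore take $g=Cs^{-1/2}x_1^{-\gamma}$, for which $\int_0^tg\le Cx_1$. Lemma \ref{diff} yields
$$\|u(t)-v(t)\|_\infty\le Cx_1^\sigma=Ct^\nu .$$
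On the other hand, $\|u_x(t)\|_\infty^q\le\nu/(2t)$ by (\ref{l0}). So Lemma \ref{comp} gives, for small $t>t_0>0$,
$$\|u(t)-v(t)\|_\infty\le Ct_0^\nu\,(t/t_0)^{\nu/2}.$$
Letting $t_0\to0$, we obtain $u=v$.

\subsection{Uniqueness for $q=\frac2N$}\label{crit}

In this subsection, $q=\beta$ and $\ell=u_0(0+)<M$. For $\lambda>0$ we write $u^\lambda(t,x)=u(\lambda^qt,\lambda x)$, which again solves (\ref{eq}).

\medskip\noindent\underline{\textit{Proof of Proposition \ref{P2}:}} By Remark \ref{every} and Lemma \ref{compact}, any sequence $\lambda_k\to0$ has a subsequence along which $u^{\lambda_k}$ converges to a solution $W$ of (\ref{eq}) on $(0,\infty)\times[0,\infty)$. Lemma \ref{mass} gives $|W-\ell|\le Ctx^{-q}$. Since $W$ is nondecreasing in $x$, we have, for some $C$,
\begin{equation}\label{class}
W(t,0)=0,\qquad0\le W_x\le Ct^{-1/q},\qquad\ell-Ctx^{-q}\le W\le\ell .
\end{equation}
Let $W_1,W_2$ be two solutions satisfying (\ref{class}) and let $s>0$. Lemma \ref{comp} applies to $W_1(s+\cdot)$ and $W_2$ on $(t_0,t_1]\times[0,r]$, with $g=C^q/s$ and
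$$\delta=\sup_{x>0}\min\big(Cs^{-1/q}x,\;Ct_0x^{-q}\big)+Ct_1r^{-q}.$$
Letting $t_0\to0$ and $r\to\infty$, and then $s\to0$, we get $W_1\le W_2$. So (\ref{class}) determines $W$, and the whole family $u^\lambda$ converges as $\lambda\to0$.

Since (\ref{class}) is scale invariant, $W(t,x)=\Phi(x/t^{1/q})$, where $\Phi$ solves (\ref{Phi}) and $\Phi(\infty)=\ell$. The convergence of $\tilde u$ follows, because $\tilde u(t,\cdot)=u^\lambda(1,\cdot)$ for $\lambda=t^{1/q}$. By (\ref{Phi}), $\Phi$ is concave. If $\Phi'$ were positive everywhere, integrating $(\Phi'^{1-q})'\le-(1-q)\xi^{q-2}\Phi$ over $(\xi,\infty)$ would give $\xi\Phi'\ge\Phi^{1+\gamma}$, and $\Phi$ would be unbounded. So $\Phi=\ell$ for large $\xi$.\fin

When there is no atom, the profile is trivial and we need a lower bound on the density.

\begin{lem}\label{harnack}
Let $\ell=0$ and $\xi_2>0$. There exists $C$ such that $0<\tilde u\le C\xi\tilde u_\xi$ on $(0,\xi_2]$ for all small $t$.
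\end{lem}

\pf Positivity follows from $u_x(t,0)>0$. We use the scaling argument of B\'enilan and Crandall \cite{BC}. For $t_0>0$ and $\Lambda>1$, Lemma \ref{comp} on $[0,1/\Lambda]$ gives $u(t_0+t,x)\le u(t_0+\Lambda^qt,\Lambda x)$. Differentiating at $\Lambda=1$ and letting $t_0\to0$, we get $qt\,u_t+xu_x\ge0$. With $f=\tilde u(t,\cdot)$ and $E(\xi)=\exp(\xi^q/q^2)$, this reads
$$(Ef')'\ge-E\,\xi^{q-2}f\,f'^q .$$
Fix $\xi\in(0,\xi_2]$. Let $n=\max_{[0,\xi]}f'\ge f(\xi)/\xi$ and $\omega=f(\xi_2)$. Integrating from a point where this maximum is attained, we find
$$E(\xi_2)f'(\xi)\ge n-E(\xi_2)\,n^q\int_0^\infty s^{q-2}\min(ns,\omega)\,ds=n\Big(1-\frac{E(\xi_2)\,\omega^q}{q(1-q)}\Big).$$
By Proposition \ref{P2}, $\omega\to0$ as $t\to0$, so the right-hand side is at least $n/2$ for small $t$.\fin

Let now $u$ and $v$ be two classical solutions with initial condition $u_0$. For two times $t,t'$, and for $\xi>0$ such that $\tilde v(t,\xi)$ and $\tilde u(t',\xi)$ are defined and $\tilde u_\xi(t',\xi)>0$, we set
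$$b=q\,\big(\tilde u\,\tilde u_\xi^{\,q-1}\big)(t',\xi),\qquad c=\tilde v_\xi^{\,q}(t,\xi),$$
$$\LL\Psi=-\tfrac12\Psi-\tfrac1q\xi\Psi'-\xi^{2-q}\Psi''-b\,\Psi'-c\,\Psi .$$

\begin{lem}\label{weight}
There exist $t_*>0$, $k_0>0$ and $\Psi\in C([0,\infty))$ such that:
\begin{itemize}
\item[i)] $\Psi(\xi)\ge k_0\min(\xi,\xi^{-q/2})$.
\item[ii)] $\Psi$ is $C^2$ on $(0,\infty)$, except possibly at one point $\xi_1$ where $\Psi'(\xi_1-)>\Psi'(\xi_1+)$.
\item[iii)] For $t,t'\le t_*$ and $\xi\ne\xi_1$, we have $\LL\Psi\ge0$ if $\tilde u_\xi(t',\xi)>0$, and $\Psi'(\xi)<0$ if $\tilde u_\xi(t',\xi)=0$.
\end{itemize}
\end{lem}

\pf By Remark \ref{every} and Lemma \ref{grad} (with $h=t/2$ and $\omega=m$), we have $c\le C\min(1,\xi^{q^2/2-q})$ for small $t$. The function $H=\xi^{-q/2}+\xi^{-q}$ satisfies $\xi^2H''\le2H$, so that
\begin{equation}\label{LH}
\LL H\ge\tfrac12\xi^{-q}-(2\xi^{-q}+c)H+b\,|H'| .
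\end{equation}
Since $q<1$, $(2\xi^{-q}+c)H=o(\xi^{-q})$ as $\xi\to\infty$, uniformly for small $t$. Hence $\LL H\ge0$ on $[\xi_2,\infty)$ for every large enough $\xi_2$.

\step{First case, $\ell>0$} let $A'$ be the first zero of $\Phi'$ and take $\xi_2>A'$. By (\ref{LH}) there is a constant $B$ such that $\LL H\ge0$ at every point of $[A'/2,\xi_2]$ where $b\ge B$.

On $(0,A')$, let $\LL_0$ be the operator $\LL$ with $b,c$ replaced by $b_0=q\Phi\Phi'^{q-1}$ and $c_0=\Phi'^q$. Let $K=\xi\Phi'$. Applying $\xi\frac d{d\xi}$ to (\ref{Phi}) gives
$$\xi^{2-q}K''+\tfrac1q\xi K'+b_0K'+c_0K+K=0,\qquad\mbox{that is,}\qquad\LL_0K=\tfrac12K .$$
By (\ref{Phi}), $K'$ is bounded. As $\xi\to A'$, both $K$ and $K'$ tend to $0$, while $b_0\to\infty$.

Let $G\ge0$ be smooth, with $G=0$ near $0$ and $G=\xi^{-q/2}$ for $\xi\ge A'/2$. Then $\LL_0G\ge0$ outside a compact subset of $(0,A')$. So we can fix $\delta>0$ such that
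$$\LL_0(K+\delta G)\ge K/4\qquad\mbox{on }(0,A').$$
As $\xi\to A'$, the logarithmic derivative of $K+\delta G$ tends to $-\frac q{2A'}>\frac{H'(A')}{H(A')}$. We fix $\xi_1\in(A'/2,A')$ at which it exceeds $H'/H$, and such that $b_0(\xi_1)>B$. We set $\Psi=K+\delta G$ on $[0,\xi_1]$ and extend $\Psi$ continuously by a multiple of $H$. Then i) and ii) hold.

We now use Proposition \ref{P2}, with $o(1)$ referring to $t,t'\to0$. On $[\xi_1,\xi_2]$ we have $\tilde u\ge\Phi(\xi_1)-o(1)$ and $\tilde u_\xi\le\Phi'(\xi_1)+o(1)$. So $b\ge B$ wherever $b$ is defined there, and iii) holds for $\xi>\xi_1$. On $(0,\xi_1]$ the convergences $\tilde u/\xi\to\Phi/\xi$ and $\tilde u_\xi,\tilde v_\xi\to\Phi'\ge\Phi'(\xi_1)>0$ are uniform. Thus $\tilde u_\xi>0$, $b-b_0=o(1)\xi$ and $c-c_0=o(1)$. Since $\Psi'$, $\Psi/\xi$ and $\xi/K$ are bounded on $(0,\xi_1]$, we get $\LL\Psi\ge K/4-o(1)\xi\ge0$.

\step{Second case, $\ell=0$} let $\LL_0$ be the operator $\LL$ with $b=c=0$, and let $K=\xi\exp(-\xi^q/q^2)$. Again $\LL_0K=K/2$. Take $\xi_2$ so large that, in addition, $K'<0$ and $c\le\frac12$ on $[\xi_2,\infty)$. Then $\LL K\ge0$ there.

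Let $G\ge0$ be smooth, with $G=0$ near $0$ and $G=H$ on $[\xi_2,\infty)$. Set $\Psi=K+\delta G$, with $\delta>0$ so small that $\LL_0\Psi\ge K/4$ on $(0,\xi_2]$. Then i) and ii) hold, and so does iii) for $\xi\ge\xi_2$. On $(0,\xi_2]$, Lemma \ref{harnack} and Proposition \ref{P2} give $\tilde u_\xi>0$, $b\le C\xi\tilde u_\xi^{\,q}=o(1)\xi$ and $c=o(1)$. We conclude as in the first case.\fin

\noindent\underline{\textit{Proof of uniqueness:}} Fix $\Lambda\in(1,2]$ and $\epsilon>0$. On $(0,t_*/2]\times[0,1/\Lambda]$ we set
$$\xi=x/t^{1/q},\qquad z=v-u^\Lambda,\qquad\psi(t,x)=t^{-1/2}\,\Psi(\xi).$$

\step{First step} we claim that $z(t)\le\epsilon\psi(t)$ for all small $t$. By Remark \ref{every} and Lemma \ref{weight} i),
$$z\le v\le\min(C\xi,m),\qquad\psi\ge k_0\min(t^{-1/2}\xi,\;x^{-q/2}).$$
This proves the claim for $x\le x_*$, where $x_*>0$ is chosen so that $\epsilon k_0x_*^{-q/2}\ge m$. For $x\in[x_*,1/\Lambda]$ and $t$ small we have $\psi\ge k_0$, while Lemma \ref{mass} gives
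$$v(t,x)\le u_0(\sqrt\Lambda\,x)+Ct\le u^\Lambda(t,x)+C't .$$
The claim follows.

\step{Second step} let $t_0>0$ be small, let $k>\sup v_x^q$ on $[t_0,t_*/2]\times[0,1]$, and let $Z=e^{-kt}(z-\epsilon\psi)$. We have $Z\le0$ on the parabolic boundary of $[t_0,t_*/2]\times[0,1/\Lambda]$, because $u^\Lambda(t,1/\Lambda)=m$.

Suppose that $Z$ has a positive maximum at $(t,x)$. Note that $u^\Lambda(t,x)=\tilde u(t',\xi)$ with $t'=\Lambda^qt\le t_*$. By Lemma \ref{weight} ii), $\xi\ne\xi_1$. Hence $0\le v_x=u^\Lambda_x+\epsilon\psi_x$, and Lemma \ref{weight} iii) forces $u_x^\Lambda>0$. By the concavity of $s\mapsto s^q$, at this point
$$z_t\le az_{xx}+q\,u^\Lambda(u^\Lambda_x)^{q-1}z_x+v_x^q\,z,$$
whereas
$$\psi_t-a\psi_{xx}-q\,u^\Lambda(u^\Lambda_x)^{q-1}\psi_x-v_x^q\,\psi=t^{-3/2}\LL\Psi\ge0 .$$
Therefore $0\le Z_t\le(v_x^q-k)Z<0$, a contradiction.

So $z\le\epsilon\psi$ for $0<t\le t_*/2$. Letting $\epsilon\to0$ and then $\Lambda\to1$, we get $v\le u$ on this time interval. Exchanging $u$ and $v$ gives $u=v$ for small times.\fin

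\subsection{End of the proof of Theorem \ref{T1}}

If $\ell(u_0)<\ell_0$, then $\KK_R[u_0]<\ell_0$ for some $R$. So i) and iii) follow from Lemma \ref{exist}, Subsections \ref{noncrit} and \ref{crit}, and Theorem A. Part ii) was proved above.

iv) There are $R$ and $\mu<\ell_0$ with $\KK_R[u_{0,k}]\le\mu$ for large $k$. This is obvious if $q\ne\beta$. If $q=\beta$, we take for $R$ a continuity point of $u_0$ with $u_0(R)<M$. As in Lemma \ref{exist}, any subsequence of the solutions $u^k$ has a further subsequence converging on $(0,\tau)$ to a classical solution with initial condition $u_0$. By i), the limit is $u$.

If $T\ge\tau$, let $n$ bound $u_x$ on $[\tau/2,T]\times[0,1]$, and choose $R'$ with $(n+1)R'^{1-\sigma}\le\mu$. If $u^k(t)\to u(t)$ in $C^1$ for some $t\in[\tau/2,T]$, then $\KK_{R'}[u^k(t)]\le\mu$ for large $k$. The same argument then gives convergence on $(t,t+\tau')$, with $\tau'$ independent of $t$. We pass $T$ in finitely many steps.

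v) If $T_{max}<\infty$ and the lower limit is smaller than $\ell_0$ for some $R$, then iii), applied at a suitable time close to $T_{max}$, extends $u$ beyond $T_{max}$. This is absurd. For $q<\beta$ we have $\KK_R[u(t)]\le m<\ell_0$, so $T_{max}=\infty$.\fin

\subsection{Blow-up rate and proof of Theorem \ref{T2}}

Here $q=\frac2N$. If $\lambda(t)^q=\lambda(0)^q-q\kappa t$, then $V(x/\lambda(t))$ solves (\ref{eq}) as soon as
\begin{equation}\label{back}
\xi^{2-q}V''+V\,V'^q=\kappa\,\xi V'.
\end{equation}
Such profiles appear in \cite{M2}. We give a short proof of the properties that we need.

\begin{lem}\label{profile}
For small $\kappa>0$, (\ref{back}) has a solution $V_\kappa\in C^1([0,\infty))\cap C^2((0,\infty))$ with $V_\kappa(0)=0$ and $V_\kappa'(0)=1$, such that
$$0\le V_\kappa'\le2,\qquad V_\kappa(\xi)\ge\frac M{4A}\,\xi\ \mbox{ on }[0,2A],\qquad V_\kappa=M_\kappa\ \mbox{ on }[2A,\infty).$$
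The constants $M_\kappa$ satisfy $M_\kappa>M$, and $M_\kappa\to M$ as $\kappa\to0$.
\end{lem}

\pf For $\kappa\in[0,1]$ consider the Volterra equation
$$p(\xi)=1+(1-q)\int_0^\xi s^{q-1}\Big(\kappa p(s)-\frac{V(s)}s\Big)ds,\qquad V(s)=\int_0^sp_+^{1+\gamma}.$$
The kernel is locally integrable and $p\mapsto p_+^{1+\gamma}$ is $C^1$, so there is a unique local continuous solution $p_\kappa$. The function $p_\kappa\exp(-\kappa(1-q)\xi^q/q)$ is strictly decreasing. Hence $p_\kappa$ stays negative after a zero, and $V(s)/s$ is locally bounded, uniformly in $\kappa$. By Gronwall's lemma, $p_\kappa$ is global and $p_\kappa\to p_0$ uniformly on $[0,2A]$ as $\kappa\to0$.

Since $V''=(1+\gamma)p_+^\gamma p'$ and $V'^q=p_+^\gamma$, the function $V=V_\kappa$ solves (\ref{back}). By Theorem B, $V_0=U$, so $p_0(A)=0$ and $p_0(2A)<0$. Thus for small $\kappa$, $V_\kappa$ is constant on $[2A,\infty)$, and $V_\kappa'\to U'$ uniformly. In view of (\ref{U}), this gives all the assertions except $M_\kappa>M$.

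Suppose that $M_\kappa\le M$. Then $V_\kappa(x)\le\min(M,2x)\le U(\alpha x)$ with $\alpha=2A/M$. Take $\lambda(0)=1$. Lemma \ref{comp} on $[0,A/\alpha]$ gives $V_\kappa(x/\lambda(t))\le U(\alpha x)$, hence $1/\lambda(t)\le\alpha$, as long as $\lambda(t)>0$. This is absurd.\fin

\noindent\underline{\textit{Proof of Theorem \ref{T2}:}} After a time shift we may assume that $u\in C^1([0,T)\times[0,1])$. Set $n(t)=\NN[u(t)]\ge m$. By Theorem A, $n(t)\to\infty$ as $t\to T$. We have $m>M$, for otherwise $u$ would stay below $U(\alpha x)$ for some large $\alpha$. The function $(s,x)\mapsto x\,(n(t)^{-q}-q(s-t))^{-1/q}$ solves (\ref{eq}) and dominates $u$ for $s\ge t$ as long as both exist. Therefore
\begin{equation}\label{lower}
n(t)\ge\big(q(T-t)\big)^{-1/q}.
\end{equation}

\step{First step} we show that a supercritical mass is present at the scale $1/n(t)$. Fix $\kappa>0$ so small that Lemma \ref{profile} applies and
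$$M_\kappa<m,\qquad(2q\kappa T)^{1/q}\,n(0)\le\frac M{4A}.$$
Let $t$ be so close to $T$ that $\lambda_*=3/n(t)$ satisfies $\lambda_*^q\le q\kappa T$ and $y:=(2A+m)\lambda_*\le1$. For $0\le s\le t$ set
$$\lambda(s)^q=\lambda_*^q+q\kappa(t-s),\qquad z(s,x)=u(s,x)-V_\kappa\big(x/\lambda(s)\big).$$
Since $\lambda(0)^q\le2q\kappa T$, for $x\le2A\lambda(0)$ we have
$$z(0,x)\le\Big(n(0)-\frac M{4A\lambda(0)}\Big)x\le0 .$$
For $x\ge2A\lambda(0)$, the function $z(0,x)=u(0,x)-M_\kappa$ is nondecreasing. So $z(0)$ does not cross downwards. Moreover $z(s,0)=0<z(s,1)$. By Lemma \ref{sturm}, $z(t)$ does not cross downwards.

By the definition of $n(t)$, there is $x$ such that $u(t,x)>2x/\lambda_*\ge V_\kappa(x/\lambda_*)$. Then $z(t,x)>0$ and $x<m\lambda_*/2<y$. Hence $z(t,y)\ge0$, that is,
\begin{equation}\label{key}
u\Big(t,\frac{3(2A+m)}{n(t)}\Big)\ge M_\kappa>M .
\end{equation}
Together with (\ref{lower}), this proves ii) with $M'=M_\kappa$. By (\ref{weak}) and the compactness of $X_m$ in $L^1$, $u(t)$ has a limit $u_T$, and $u_T(0+)\ge M'$ by ii).

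\step{Second step} we prove the upper bound in i). By (\ref{key}) and Proposition \ref{P1} ii), $T-t\le Cn(t)^{-q}$. Thus $n(t)\le C(T-t)^{-1/q}$ on $[0,T)$. For $t>T/2$ we apply Lemma \ref{grad} with $h=\min(x^q,T-t)$. We take $\omega=2Cx(T-t)^{-1/q}$ if $x^q\le T-t$, and $\omega=m$ otherwise. In both cases we obtain $u_x(t,x)\le C'(T-t)^{-1/q}$.

\step{Last step} we bound the central density from below. Given $t'$ close to $T$, let $t=T-2(T-t')$ and $r=C^{1/N}\sqrt{T-t}$, with $C$ as in ii). The function $w\ge0$ of Theorem A satisfies $w_t\ge\Delta w$, and by ii), $w(t/N^2,\cdot)\ge M(2r)^{-N}$ on the annulus of radii $r$ and $2r$. The time $(t'-t)/N^2$ is a fixed multiple of $r^2$. Comparison with the Dirichlet heat flow in the ball of radius $2r$, and scaling, give
$$u_x(t',0)=w(t'/N^2,0)\ge k\,r^{-N},$$
with $k>0$ independent of $t'$. This completes i).\fin

\begin{rmq}
The solution $V_\kappa(x/\lambda(t))$ concentrates the mass $M_\kappa$, and $M_\kappa\to M$. So the gap $M'-M$ in Theorem \ref{T2} cannot be bounded below in terms of $N$ alone.
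\end{rmq}

\subsection{Regularity and proof of Theorem \ref{T3}}

We write $\varrho=u_x$. By Schauder theory, $u$ is smooth on the set where $x>0$ and $\varrho>0$.

\medskip
i) On this set, let $L=\partial_t-a\partial_{xx}-b\,\partial_x$ with $b=qu\varrho^{q-1}\ge0$. Differentiating (\ref{eq}) gives
$$Lu_t=\varrho^qu_t,\qquad L\varrho=a'\varrho_x+\varrho^{1+q}.$$
Let $t'=t_0/2$, $x'=x_0/2$, $\zeta=(t-t')(x-x')$ and $\epsilon\in(0,1)$. On $[t',t_1]\times[x',1]$ consider the continuous function
$$F=\zeta\,|u_t|\,(\varrho+\epsilon)^{-q}.$$
It vanishes on the parabolic boundary, since $u_t(t,1)=0$. It also vanishes at the points with $x<1$ where $\varrho=0$, because there $\varrho_x=0$ and hence $u_t=0$. So at a positive maximum of $F$, $u$ is smooth, $(\log F)_x=0$ and $L\log F\ge0$.

Set $X=1/(x-x')$ and $E=\varrho_x/(\varrho+\epsilon)$, so that $u_{tx}/u_t=qE-X$ at this point. We use $L\log|f|=Lf/f+a(f_x/f)^2$ and drop the nonpositive terms $-bX$ and $-q\varrho^{1+q}/(\varrho+\epsilon)$. This gives
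$$0\le\frac1{t-t'}+aX^2+\varrho^q+a(qE-X)^2-qa'E-qaE^2 .$$
The coefficient of $E^2$ is $-q(1-q)a<0$. Hence $|E|\le C(X+(t-t')^{-1/2})$ and $\zeta|E|\le C$, with $C$ independent of $\epsilon$. By (\ref{eq}), $|u_t|\le a|E|(\varrho+\epsilon)+m\varrho^q$, so $\max F\le C$. Letting $\epsilon\to0$ gives $|u_t|\le C\varrho^q$ on $Q$. The bound on $u_{xx}$ then follows from (\ref{eq}).

\medskip
ii) We use i) on a slightly larger rectangle. Let $p=\varrho^{1-q}$, so that $\varrho=p^{1+\gamma}$ and $\varrho^q=p^\gamma$.

\step{First step} we claim that
\begin{equation}\label{lip}
|p(t,x)-p(s,y)|\le C\big(|x-y|+|t-s|^{1/2}\big).
\end{equation}
By i), $\partial_x(\varrho+\epsilon)^{1-q}$ is bounded uniformly in $\epsilon$, so $p$ is Lipschitz in $x$. Now let $t-s=r^2$ with $r>0$ small, and let $p_*=\max_{[s,t]}p(\cdot,x)$. If $p_*\le r$ there is nothing to prove. Otherwise $|u_t|+|u_{xx}|\le Cp_*^\gamma$ on $[s,t]\times[x-r,x]$. Writing
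$$\varrho(\cdot,x)=\frac{u(\cdot,x)-u(\cdot,x-r)}r+O(rp_*^\gamma),$$
we see that $\varrho(\cdot,x)$ oscillates by at most $Crp_*^\gamma$ on $[s,t]$. Hence $p_*^\gamma(p_*-p)\le p_*^{1+\gamma}-p^{1+\gamma}\le Crp_*^\gamma$ on $[s,t]\times\{x\}$, which proves (\ref{lip}).

\step{Second step} let $(t,x)\in Q$ with $p(t,x)>0$, and let $r=\eta\,p(t,x)$, where $\eta>0$ is a small constant. By (\ref{lip}), $p$ is comparable to $r$ at the points $(t+r^2s,x+ry)$ with $|s|,|y|\le1$ and $x+ry\le1$. There, the function
$$v(s,y)=r^{-2-\gamma}\big(u(t+r^2s,x+ry)-u(t,x)\big)$$
solves
$$v_s=a(x+ry)\,v_{yy}+\big(u(t,x)+r^{2+\gamma}v\big)\,v_y^q .$$
Moreover $v_y$ lies between two positive constants, $v_s$ is bounded by i), and $v(0,0)=0$. If the boundary $x+ry=1$ is met, $v$ is constant on it. The interior-boundary $L^p$ estimates, followed by repeated Schauder estimates, bound every derivative of $v$ at $(0,0)$ uniformly. So on $Q\cap\{p>0\}$,
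\begin{equation}\label{all}
|\partial_t^j\partial_x^ku|\le C_{j,k}\;p^{\,2+\gamma-2j-k}\qquad\mbox{whenever }2j+k\ge1 .
\end{equation}

\step{Last step} let $2j+k\ge1$ and $e=2+\gamma-2j-k>0$. Let $D$ be equal to $\partial_t^j\partial_x^ku$ where $p>0$, and to $0$ elsewhere. By (\ref{lip}) and (\ref{all}), at the zeros of $p$ we have $\partial_xD=0$ if $e>1$, and $\partial_tD=0$ if $e>2$. By induction, $D=\partial_t^j\partial_x^ku$ on all of $Q$.

Consider two points $(t,x)$ and $(t,y)$, and let $p_*$ be the larger of the two values of $p$. If $|x-y|\ge\eta p_*$, both values of $|D|$ are at most $C|x-y|^e$. Otherwise $p$ is comparable to $p_*$ on the segment joining the points, and (\ref{all}) gives
$$|D(t,x)-D(t,y)|\le Cp_*^{e-1}|x-y|\le C|x-y|^{\min(1,e)}.$$
The same argument in time, comparing $|t-s|$ with $(\eta p_*)^2$, gives the exponent $\min(1,\frac e2)$.

\medskip
iii) The condition $q<\frac4{N+2}$ means that $(N-2)(1+\gamma)<N+2$. It is classical (see \cite[Chapter I]{QS}) that the subcritical Lane-Emden equation $\Delta\Theta+N^2(1-q)\Theta^{1+\gamma}=0$ then has a positive radial solution $\Theta(r)$ in the ball of radius $\frac12$ of $\mathbb R^N$, vanishing on the boundary. Extend it by $0$ and set
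$$u(x)=\int_0^x\Theta(s^{1/N})^{1+\gamma}\,ds,\qquad m=u(1).$$
For $r<\frac12$ we have $r^{N-1}\Theta'(r)=-N(1-q)\,u(r^N)$. This shows that $u$ is a stationary solution of $(PDE_m)$ and that $\Theta'(\frac12-)<0$. With $x_1=2^{-N}$, we thus have $u=m$ on $[x_1,1]$, and $m-u(x)\sim k(x_1-x)^{2+\gamma}$ as $x\uparrow x_1$, for some $k>0$. So $u$ is not of class $C^{2+\gamma'}$ near $x_1$ for any $\gamma'>\gamma$.\fin

\end{document}
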